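\documentclass[10pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}

\title{Pach's animal problem within the bounding box: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{animal} is a union of cubes of the integer grid that is homeomorphic to the
3-ball. Tancer found an animal, other than a single cube, which ceases to be an animal
whenever one cube inside its bounding box is added or removed. We give a short proof
of this result. It needs no computer search, and it replaces the inspection of the
neighborhoods of individual cubes by one lemma about collapses.
\end{abstract}

\section{Introduction}

\paragraph{Pach's animal problem.}
A \emph{grid cube} is a translate of $[0,1]^3$ by an integer vector, and an
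\emph{animal} is a finite union of grid cubes homeomorphic to the 3-ball. Pach's
question~\cite{orourke} is whether every animal can be reduced to one cube by adding
and removing single cubes, passing through animals only. Examples of
Furch~\cite{furch}, Bing~\cite{bing} and Shermer~\cite{shermer} show that removals
alone do not suffice. A positive answer was claimed by Nakamura~\cite{nakamura}; see
the appendix of~\cite{tancer} for objections to that argument.

\paragraph{Pach's animal problem within the bounding box.}
The \emph{bounding box} of an animal is the smallest axis-parallel box containing it.
Dumitrescu and Hilscher~\cite{dh} gave an animal, different from its bounding box, that
admits no addition inside this box. Tancer showed that additions and removals can be
blocked simultaneously.

\begin{theorem}[Tancer~\cite{tancer}]\label{t:main}
There is an animal $A$ with more than one cube such that neither removing a cube of
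$A$ nor adding a cube from the bounding box of $A$ ever yields an animal. In
particular, $A$ cannot be reduced to a single cube within its bounding box.
\end{theorem}

The only earlier proof known to us is the one in~\cite{tancer}, and we keep its central
idea. A curve without U-turns fills a box and determines a tunnel, the tunnel leads to
a room filled by a second such curve, and the result is expanded by a factor of two.
We simplify the proof in three ways.
\begin{enumerate}
\item The curves in~\cite{tancer} were found by computer and are checked from drawings.
Ours are two coils with two and six laps, whose properties can be read off from their
definitions.
\item Tancer joins his configuration to its mirror image. We take the complement of a
single copy. The bounding box shrinks from $17\times17\times55$ to
$31\times15\times19$.
\item The longest part of the proof in~\cite{tancer} is a case analysis for red, white
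and black cubes in their various positions. We prove one local statement,
Lemma~\ref{l:local}, which covers additions and removals alike. It then suffices to see
that a certain 2-complex has no elementary collapse and no elementary anticollapse.
\end{enumerate}

The use of the Mayer--Vietoris sequence to test a move also comes from~\cite{tancer}.
Representing the cells of a cubical grid by the cubes of a finer grid is standard in
digital topology; compare~\cite{kkm}. Lofano and Newman~\cite{ln} study collapses and
anticollapses inside a simplex, and Ozawa~\cite{ozawa} uses box filling curves without
U-turns to build rigid lattice knots. We do not rely on results from these papers.

\section{Sketch of the construction}

We describe the complement of the animal. It is a thickening of a complex $K$ with
three parts: the exterior of a box, a contractible \emph{house} floating inside the
box, and a \emph{thread}. The house has 42 small rooms and a large attic. The thread
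starts on the floor of the box, enters the house, visits the small rooms one after
another, fills the attic, and ends on its ceiling. The animal is thus a hollow box with
a hole in the floor, from which a tube winds inwards and ends in a block with a tunnel
through it.

Each cube in the bounding box corresponds to a cell of the grid containing $K$. We will
see that adding a cube requires a collapse of $K$, and removing one requires an
anticollapse. Neither is available, essentially because the thread makes no U-turn and
is straight near its ends.

\section{Full construction}

\paragraph{Notation.}
A \emph{cell} is a vertex, edge, square or cube of the unit grid in $\R^3$. A
\emph{facet} of a cell is a face of dimension one less. We identify a complex of cells
with its union. The $z$-direction is called vertical. A \emph{U-turn} of a simple path
in the grid consists of three of its edges lying in one square. Equivalently, it is a
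sequence of three consecutive steps in which the first and the third are opposite.

\paragraph{Box filling curves.}
Fix $k$. For $r\ge1$, the \emph{ring} $(r,z)$ is the boundary of the rectangle
$[-k-r,k+r]\times[-r,r]\times\{z\}$. The \emph{lap} $\Lambda(x,-r,z)$ starts at the
point $(x,-r,z)$ in the positive $x$-direction and runs around this ring. It stops at
$(x-1,-r,z)$, one step before closing up.

Below, $\to$ denotes a straight segment and $\Rightarrow$ denotes a single step, which
we call a \emph{shift}. With $k=2$ and $k=4$, respectively, we define
\begin{align*}
\alpha\colon\quad &(-2,0,0)\to(-2,0,1)\to(1,0,1)\\
&\Rightarrow\Lambda(1,-1,1)\Rightarrow\Lambda(0,-1,0)\\
&\Rightarrow(-1,0,0)\to(2,0,0)\to(2,0,1),\\[2mm]
\beta\colon\quad &(4,0,4)\to(-4,0,4)\to(-4,0,6)\to(3,0,6)\\
&\Rightarrow\Lambda(3,-1,6)\Rightarrow\Lambda(2,-2,6)\Rightarrow\Lambda(1,-2,5)
 \Rightarrow\Lambda(0,-2,4)\Rightarrow\Lambda(-1,-1,4)\Rightarrow\Lambda(-2,-1,5)\\
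&\Rightarrow(-3,0,5)\to(4,0,5)\to(4,0,6).
\end{align*}
Figure~\ref{f:alpha} illustrates $\alpha$.

\begin{figure}[ht]
\[
\begin{array}{|rrrrrrr|}\hline
33&32&31&30&29&28&27\\
34&\mathbf{1}&38&39&40&41&26\\
35&36&37&22&23&24&25\\\hline
\end{array}
\qquad\qquad
\begin{array}{|rrrrrrr|}\hline
16&15&14&13&12&11&10\\
17&2&3&4&5&\mathbf{42}&9\\
18&19&20&21&6&7&8\\\hline
\end{array}
\]
\caption{The order in which $\alpha$ visits the layers $z=0$ (left) and $z=1$ (right).}
\label{f:alpha}
\end{figure}

The paths $\alpha$ and $\beta$ visit every vertex of
\[
[-3,3]\times[-1,1]\times[0,1]\qquad\text{and}\qquad[-6,6]\times[-2,2]\times[4,6],
\]
respectively, exactly once. Indeed, the first and last lines of each definition list
the vertices with $y=0$ and $|x|\le k$. The other vertices are partitioned into rings,
and the middle line has one lap for each ring.

Neither path has a U-turn. The middle edge of a U-turn is a maximal straight segment of
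length one, and it is not the first or last edge of the path. The only such segments
here are the shifts. But the steps just before and just after a shift both point in the
positive $x$-direction.

\paragraph{The house and the thread.}
Consider the boxes
\[
B=[-8,8]\times[-4,4]\times[-2,8],\quad
C=[-7,7]\times[-3,3]\times[-1,3],\quad
T=[-7,7]\times[-3,3]\times[3,7].
\]
A cell is \emph{inner} if it meets the interior of $B$. The other cells form a complex
$E$, the closed exterior of $B$.

The planes with odd integer coordinates cut $\R^3$ into \emph{blocks} of side 2. We call
their 2-dimensional faces \emph{panels}. The \emph{rooms} are the 42 blocks in $C$,
called \emph{small rooms}, and the \emph{attic} $T$. The dilated path $2\alpha$ passes
through the centers of all the small rooms, and $\beta$ passes through all the vertices
in the interior of $T$.

The \emph{thread} $\Gamma$ is the path
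\[
(-4,0,-2)\to(-4,0,0)\overset{2\alpha}{\rightsquigarrow}(4,0,2)\to(4,0,4)
\overset{\beta}{\rightsquigarrow}(4,0,6)\to(4,0,7).
\]
Its only maximal straight segments of length one are the shifts of $\beta$, so it has
no U-turn. Its first two and last two edges are vertical.

The thread enters each room once, through the center of a panel, which we call the
\emph{door} of that room. The \emph{house} $H$ is the union of the boundaries of all
rooms, with the relative interiors of the doors removed. We set
\[
K=E\cup\Gamma\cup H.
\]
The complexes $E$ and $H$ are disjoint. The thread meets $E$ only in its first vertex
and $H$ only in its last vertex. The complex $K$ contains no inner cube. It contains
\emph{every vertex} of the grid: a vertex outside $E\cup H$ is the center of a small
room, the center of a door, or an interior vertex of the attic, and so lies on $\Gamma$.

\paragraph{The expansion.}
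For a cell $\sigma$ with center $c$, its \emph{voxel} is
$Q_\sigma=c+[-\frac14,\frac14]^3$. The similarity
$p\mapsto 2p+(\frac12,\frac12,\frac12)$ maps the voxels bijectively to the grid cubes,
so we may build our animal from voxels. For a complex $L$, let $N(L)$ be the union of
the voxels of its cells. We define
\[
A=\bigcup_{\sigma\notin K}Q_\sigma .
\]
The voxels of the inner cells form a box of $31\times15\times19$ voxels. This box
contains $A$, and its eight corner voxels belong to $A$, since they come from inner
cubes. Hence it is the bounding box of $A$.

\section{Correctness of the construction}

We work in $S^3=\R^3\cup\{\infty\}$. Besides basic homology theory~\cite{hatcher} and
regular neighborhoods~\cite[Chapter~3]{rs}, we use only Alexander's
theorem~\cite{alexander}: \emph{a polyhedral 2-sphere in $S^3$ bounds a 3-ball on each
side.} A space is \emph{acyclic} if it has the homology of a point.

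\subsection{$A$ is an animal}

The house is a deformation retract of the box $C\cup T$. To see this, empty the rooms
in the order in which $\Gamma$ visits them. When a room is reached, the other side of
its door is already empty. Pushing in through the door retracts the room onto its
boundary minus the open door. What remains at the end is $H$.

Thus $K\cup\{\infty\}$ consists of the ball $E\cup\{\infty\}$ and the contractible
complex $H$, joined by an arc, so it is contractible. The set $N(K)$ consists of the
points at $\ell_\infty$-distance at most $\frac14$ from $K$, and it is a regular
neighborhood of $K$. (On each simplex of the barycentric subdivision of the grid, this
distance is affine, with value $0$ at the vertices in $K$ and $\frac12$ at the others.)
Therefore
\[
M=N(K)\cup\{\infty\}
\]
is a compact contractible 3-manifold. By Lefschetz duality, its boundary is a surface
with the homology of the 2-sphere, and hence is a 2-sphere. The two sides of this sphere
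are $M$ and $A$. By Alexander's theorem, both are 3-balls.

\subsection{Additions and removals}

The first lemma does not depend on our construction. The other two say that, inside
$B$, the complex $K$ has no elementary anticollapse and no elementary collapse.

\begin{lemma}\label{l:local}
Let $L$ be a complex of cells, and let $\sigma\notin L$ be a cell whose vertices all
belong to $L$. If $Q_\sigma\cap N(L)$ is acyclic, then some face of $\sigma$, possibly
$\sigma$ itself, is not in $L$ and has exactly one facet not in $L$.
\end{lemma}

\begin{lemma}\label{l:anti}
No cell that is not in $K$ has exactly one facet not in $K$.
\end{lemma}

\begin{lemma}\label{l:coll}
No inner cell of $K$ is a facet of exactly one cell of $K$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\sigma$ be an inner cell, and suppose that removing or adding $Q_\sigma$ turns $A$
into an animal $A'$. By the Mayer--Vietoris sequence, two polyhedral balls whose union
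is a ball have an acyclic intersection.

If $Q_\sigma$ is removed, then $\sigma\notin K$. The set $M\cup Q_\sigma$ is the closure
of $S^3\setminus A'$, so it is a ball by Alexander's theorem. Hence
$Q_\sigma\cap M=Q_\sigma\cap N(K)$ is acyclic. As $K$ contains all vertices,
Lemma~\ref{l:local} applies and contradicts Lemma~\ref{l:anti}.

If $Q_\sigma$ is added, then $\sigma\in K$ and $Q_\sigma\cap A$ is acyclic. We pass to
the dual grid, that is, the grid translated by $(\frac12,\frac12,\frac12)$. Let $\tau^*$
be the dual cell with the same center as $\tau$. The bijection $\tau\mapsto\tau^*$
reverses inclusions and preserves voxels. Thus $K^*=\{\tau^*:\tau\notin K\}$ is a complex
with $N(K^*)=A$ and $\sigma^*\notin K^*$. The vertices of $\sigma^*$ are dual to the
cubes containing $\sigma$. These cubes are inner, so the vertices belong to $K^*$. By
Lemma~\ref{l:local}, some face $\tau^*\notin K^*$ of $\sigma^*$ has exactly one facet
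not in $K^*$. In other words, $\tau\in K$ is a facet of exactly one cell of $K$. Since
$\tau\supseteq\sigma$ is inner, this contradicts Lemma~\ref{l:coll}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:local}]
Let $g\colon\R\to\R$ send $[n-\frac14,n+\frac14]$ to $n$ and map $[n+\frac14,n+\frac34]$
affinely onto $[n,n+1]$, for each integer $n$. Let $G$ apply $g$ to all three
coordinates. The preimage under $G$ of a cell is the union of the voxels of its faces,
so $N(L)=G^{-1}(L)$. On $Q_\sigma$, the map $G$ is a rescaled projection onto $\sigma$.
Hence $Q_\sigma\cap N(L)$ is homeomorphic to $(\sigma\cap L)\times[0,1]^{3-\dim\sigma}$,
and $\sigma\cap L$ is acyclic.

Now $\sigma\cap L$ is a subcomplex of $\partial\sigma$ containing all vertices of
$\sigma$, so $\dim\sigma\ge2$. If $\sigma$ is a square, then exactly three of its edges
are in $L$, and we are done.

Let $\sigma$ be a cube, with $a$ edges and $b$ squares missing from $L$. The Euler
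characteristic of $\sigma\cap L$ is $2+a-b=1$, so $a<b$. Every missing edge lies in two
squares of $\sigma$, so some missing square has at most one missing edge. If it has one,
we are done. If it has none, its boundary is a cycle in $\sigma\cap L$ and must bound
there. Then the other five squares are in $L$, and $\sigma$ is the required face.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:anti}]
We first note that a cell with all vertices in $H$ belongs to $H$. Indeed, $H$ is a union
of faces of blocks, and the smallest such face containing a given cell has its center at
a vertex of that cell. The same holds for $E$, using the planes with even coordinates.

Suppose that $\sigma\notin K$ has exactly one facet not in $K$. Since $K$ contains all
vertices, $\dim\sigma\ge2$. The union $U$ of the other facets is connected and contains
all vertices of $\sigma$. If $U\subseteq E\cup H$, then $U$ lies in just one of $E$ and
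$H$, and so does $\sigma$, a contradiction. Hence $\sigma$ is a square, and $U$ is a
path of three edges, at least one of them in $\Gamma$.

As $\Gamma$ has no U-turn, $U$ also has an edge in $E\cup H$. Therefore $U$ contains an
edge $uv$ of $\Gamma$ such that $u$ is an end of $\Gamma$. This edge is vertical. Let
$u'v'$ be the opposite edge of $\sigma$, with $u'$ adjacent to $u$. The horizontal edge
$vv'$ is not in $K$, because $v\notin E\cup H$ and $\Gamma$ runs vertically through $v$.
At the first end of $\Gamma$ we have $u'\in E$ and $v'\notin E$; at the last end we have
$u'\in H$ and $v'\notin H$. In both cases $u'\notin\Gamma$, so $u'v'$ is not in $K$
either. Thus two edges of $\sigma$ are missing, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:coll}]
No inner square lies in a cube of $K$, no edge of $\Gamma$ lies in a square of $K$, and
every vertex of $\Gamma$ other than its ends lies in two edges of $\Gamma$. It remains
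to show that every edge of $H$ lies in at least two squares of $H$. This also settles
the vertices of $H$, since each of them lies in an edge, hence in a square, hence in
two edges.

The claim is clear for an edge meeting the relative interior of a panel. So let
$e\subseteq H$ be an edge of a block. We need two panels of $H$ containing $e$.

If $e$ lies on neither $\partial C$ nor $\partial T$, then it is surrounded by four
small rooms. At most two of the four panels between them are doors, since $\alpha$ has
no U-turn.

Otherwise $e$ lies in two panels of $\partial C$ or in two panels of $\partial T$. Both
are in $H$ unless one of them is the first or the last door. These two doors lie in the
relative interiors of the bottom and top faces of $C$. So in this case $e$ lies in an
adjacent horizontal panel, which is not a door, and in a vertical panel of the first or
the last small room. The latter is not a door either, because $\Gamma$ crosses both of
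these rooms vertically.
\end{proof}

\end{document}
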